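\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hb}{\widehat\beta}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\argmin}{arg\,min}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{model}{Model}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Robustness of convex M-estimators to sample removals:\\ Exact asymptotics and a $5/6$ law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fitted model is robust to sample removals if deleting any $k$ of its $n$ training samples changes it little. The theory of this criterion mostly concerns least squares, and a robust loss is the natural remedy when it fails. We study M-estimators with a convex, Lipschitz, piecewise smooth loss. The covariates are Gaussian, their dimension is proportional to $n$, and the response need not have any moments. We prove the following. (1) For every $k=o(n)$, we find the worst-case change in a coefficient or prediction, including its exact constant. Its order is $(k/n)\sqrt{\log(n/k)}$ for Huber regression, logistic regression and ridge-penalized fits. For every unpenalized piecewise linear loss, including the absolute, quantile and hinge losses, it is $(k/n)^{5/6}\sqrt{\log(n/k)}$. (2) Hence, up to logarithms, $n^{2/5}$ removals shift a median regression coefficient by several standard errors, whereas least squares with Gaussian noise requires $n^{1/2}$. (3) Influence is not additive for piecewise linear losses. Summing exact leave-one-out effects overstates the worst case by a factor of at least $k^{1/6}$, and the best additive approximation explains exactly $2/3$ of the variance in the limit.
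\end{abstract}

\section{Introduction}

Broderick, Giordano and Meager \cite{BGM} found that the conclusions of prominent empirical studies can be reversed by deleting less than one percent of the data. Their work led to \emph{robustness auditing}, whose central quantity is $\Delta_k(v)$, the largest change in a linear functional $v^\top\hb$ of the fit that $k$ removals can cause. This is a maximum over roughly $\binom nk$ refits. Computing it is hard in general \cite{MR}, so audits rely on approximations \cite{BGM,Hu,Huang} or, for ordinary least squares (OLS), on certified bounds \cite{RH}.

To interpret an audit, one must know how large $\Delta_k(v)$ is when nothing is wrong with the data. Azar, Feldman and Nadler \cite{AFN} studied this question for OLS, and proved upper and lower bounds under light tails. They traced the fragility of a well-known dataset to its heavy-tailed response, and observed that Huber regression is much more stable on it. They left the theory for robust losses open.

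Two questions follow. How large is $\Delta_k(v)$ for the losses used in robust regression and classification? And does a loss that is more robust in the classical sense better withstand removals? Classical theory suggests so, since the median minimizes the largest influence of an observation \cite{HRRS}. We answer both questions when the dimension $p$ is proportional to $n$. The answer to the second is negative.

\paragraph{Contributions.}
Put $\alpha=k/n$. For all $1\le k=o(n)$, Theorem \ref{thm:main} gives
\[
\Delta_k(v)=(1+o_\P(1))\,C_*\sqrt{\log(1/\alpha)}\times
\begin{cases}\alpha^{5/6}&\text{for an unpenalized piecewise linear loss,}\\ \alpha&\text{otherwise,}\end{cases}
\]
with an explicit constant $C_*$. We call the first case \emph{polyhedral} and the second \emph{regular}. The model may be misspecified, and the response may have arbitrarily heavy tails.

The regular case gives a theoretical basis for the observation in \cite{AFN}: Huber regression has the same rate under Cauchy noise as under Gaussian noise. The polyhedral case shows that this remedy can be taken too far. Least absolute deviations (LAD), the limit of Huber regression as its threshold vanishes, is more sensitive than Huber regression by a power of $n/k$. Under light tails it is also more sensitive than OLS. Table \ref{tab} compares the three.

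These results rest on Theorem \ref{thm:geom}, which determines the distance between every two leave-$k$-out fits simultaneously. It also shows that additive approximations of influence fail in the polyhedral case, even for clean Gaussian data.

\begin{table}[t]
\caption{Orders of magnitude when $p\asymp n$ and $\alpha=k/n\to0$. The OLS bounds are from \cite{AFN}, and assume light tails and small $p/n$. The other entries are proved here, with exact constants.}\label{tab}
\centering
\begin{tabular}{lccc}
\toprule
&OLS&Regular&Polyhedral\\
&&(Huber, logistic)&(LAD, hinge)\\
\midrule
Largest displacement of $\hb$&$O(\sqrt{\alpha\log(1/\alpha)})$&$\alpha^{1/2}$&$\alpha^{1/3}$\\
$\Delta_k(v)$&$O(\alpha\log(1/\alpha))$&$\alpha\sqrt{\log(1/\alpha)}$&$\alpha^{5/6}\sqrt{\log(1/\alpha)}$\\
Removals for one standard error&$\Omega(\sqrt n/\log n)$&$\sqrt{n/\log n}$&$n^{2/5}/(\log n)^{3/5}$\\
\bottomrule
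\end{tabular}
\end{table}

We next describe the closest earlier work. The risk of a single M-estimator with $p\asymp n$ is governed by a known system of equations \cite{EK,DM,TAH,SC}, whose solution enters our constants. Cui \cite{Cui} found the limiting distribution of leave-\emph{one}-out displacements for smooth losses with a ridge penalty, and posed subset influence as an open problem. Rubinstein and Hopkins \cite{RH2} analyzed worst-case removals in logistic regression for $k,p\ll\sqrt n$.

Bellec and Koriyama \cite{BK} derived an equation for the correlation of two fits on subsamples that are chosen independently of the data and differ in a constant fraction of samples; see also \cite{Cl}. A recent preprint \cite{CV} uses such equations to study cross-validation, and finds a divergence for LAD as the number of folds grows. For one fixed subset, the exponent $1/3$ can be extracted from these equations by letting the overlap tend to one after $n\to\infty$, and we do not claim it in that form. Auditing requires control of all subsets at once, at every scale of $k$. To our knowledge, this uniform result, the exact value of $\Delta_k(v)$ and the exponent $5/6$ are new.

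Our proof compares the fits with auxiliary problems of the kind used in the convex Gaussian min--max theorem \cite{TAH}. Conditioning on one fit in order to study another follows Celentano and Montanari \cite{CM}. We make the comparison through the Kac--Rice formula, which was applied to empirical risk minimization in \cite{MBB,AMS}. Our version loses only a polynomial factor, independent of the curvature of the loss. This is what allows a union bound for nonsmooth losses.

The proofs use Gaussianity in an essential way, and the results are asymptotic. Other designs, the range $p=o(n)$, and the exact limit for $k\asymp n$ are not treated here.

\section{Problem Setting}

Let $\rho:\R\to[0,\infty)$ be convex, $C^2$ outside a finite set, and Lipschitz with best constant $L>0$. A \emph{kink} is a point where $\rho$ is not differentiable. Fix $\lambda\ge0$. Given i.i.d.\ samples $(x_i,y_i)\in\R^{p+1}$ and a removed set $T\subseteq[n]$, let
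\begin{equation}\label{eq:fit}
\hb_{-T}\in\argmin_{\beta\in\R^p}\ \sum_{i\notin T}\rho(y_i-x_i^\top\beta)+\frac{n\lambda}2\|\beta\|^2,\qquad \hb=\hb_{-\emptyset}.
\end{equation}
Ties are broken by the smallest residual sum of squares on the retained samples. For a unit vector $v$, define
\[
\Delta_k(v)=\max_{|T|\le k}\ v^\top(\hb-\hb_{-T}).
\]
Theorem \ref{thm:main} and its proof are unchanged if one requires $|T|=k$, as in \cite{AFN}. Throughout,
\[
n\to\infty,\qquad p/n\to\gamma\in(0,\infty),\qquad k\ge1,\qquad\alpha=k/n\to0.
\]

\begin{model}\label{mod1}
For a fixed $d\ge0$ and $m=p-d$, let $x=(\xi,z)\in\R^d\times\R^m$, where
\begin{enumerate}[label=(\roman*)]
\item $(\xi,y)$ has a fixed law, and $\xi$ is sub-Gaussian with $\E\xi\xi^\top\succ0$;
\item $z\sim\mathcal N(0,I_m)$ is independent of $(\xi,y)$.
\end{enumerate}
\end{model}

We split $\hb=(\widehat\theta,\widehat b)$ and $v=(v_\xi,v_z)$ accordingly. The vector $\xi$ may contain an intercept. After a rotation, the model covers any response that depends on finitely many projections of an isotropic Gaussian vector.

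\begin{model}\label{mod2}
Let $\lambda=0$ and $y=\beta^\top x+\eps$, where
\begin{enumerate}[label=(\roman*)]
\item $x\sim\mathcal N(0,\Sigma)$, with arbitrary $\Sigma\succ0$ and $\beta$;
\item $\eps$ is independent of $x$ and has a fixed law without atoms.
\end{enumerate}
\end{model}

\begin{remark}\label{rem:red}
In Model \ref{mod2}, $\Sigma^{1/2}(\hb_{-T}-\beta)$ is the fit of $\eps$ on $\Sigma^{-1/2}x$. Thus Model \ref{mod2} reduces to Model \ref{mod1} with $d=0$, and $\Delta_k(v)$ is multiplied by $\|\Sigma^{-1/2}v\|$.
\end{remark}

\begin{remark}
Model \ref{mod1} includes classification with labels $\pm1$ that depend on $x$ only through $\xi$. Multiply each $x_i$ by its label. Then $\rho(t)=\log(1+e^t)$ with $y=0$ gives the logistic loss, and $\rho(t)=t_+$ with $y=1$ gives the hinge loss.
\end{remark}

\paragraph{Definitions and Notations.}
For $\kappa>0$, each $t\in\R$ can be written uniquely as $t=r+\kappa u$ with $u\in\partial\rho(r)$. Set $\Psi_\kappa(t)=\kappa u$. This function is bounded, nondecreasing and $1$-Lipschitz. Let $G\sim\mathcal N(0,1)$ be independent of $(\xi,y)$, and put $R=y-\xi^\top\theta_*-\sigma_*G$. The system that governs a single fit is
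\begin{equation}\label{eq:fp}
\E[\xi\Psi_{\kappa_*}(R)]=\lambda\kappa_*\theta_*,\qquad
\E\Psi_{\kappa_*}(R)^2=\gamma\sigma_*^2,\qquad
\E\Psi'_{\kappa_*}(R)=\gamma-\lambda\kappa_* .
\end{equation}

\begin{assumption}\label{ass}
The system \eqref{eq:fp} has a solution with $\sigma_*,\kappa_*>0$. There is no $\theta$ for which $y-\xi^\top\theta$ almost surely equals a single kink of $\rho$.
\end{assumption}

\begin{lemma}\label{lem:exist}
Suppose that, for every $\theta$, the variable $y-\xi^\top\theta$ is almost surely not a kink and $\rho'(y-\xi^\top\theta)$ is not almost surely zero. Then Assumption \ref{ass} holds in each of these cases:
\begin{enumerate}[label=(\alph*)]
\item $\lambda>0$;
\item $\rho$ has a unique minimizer and $\gamma<1$;
\item $\rho$ is nondecreasing, $y$ is almost surely no smaller than any minimizer of $\rho$, $\P(\xi^\top\theta<0)>0$ for all $\theta\ne0$, and $\gamma<\inf_\theta\E(G-\xi^\top\theta)_+^2$.
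\end{enumerate}
\end{lemma}

Case (b) covers Huber, LAD and quantile regression in Model \ref{mod2} for every $\gamma<1$. The threshold in (c) is the separability threshold of \cite{CS}.

Write $U=\Psi_{\kappa_*}(R)/\kappa_*$ and $D=\Psi'_{\kappa_*}(R)$, and let $f_R$ be the density of $R$, which is continuous and positive. The problem is \emph{polyhedral} if $\lambda=0$ and $\rho$ is piecewise linear, and \emph{regular} otherwise. Define
\begin{equation}\label{eq:const}
\begin{aligned}
&\text{regular case:}&&j=2,&&\Lambda=\E[D(1-D)]+\lambda\kappa_*,\\
&\text{polyhedral case:}&&j=3,&&\Lambda=\tfrac13\sqrt{2/\pi}\ \textstyle\sum_c f_R(c),
\end{aligned}
\end{equation}
where $c$ runs over the breakpoints of $\Psi_{\kappa_*}$. In both cases $\Lambda>0$, and we set
\[
A=(2\kappa_*^2L^2/\Lambda)^{1/j}.
\]

\section{Theoretical Results}

Unless Model \ref{mod2} is specified, we assume Model \ref{mod1} and Assumption \ref{ass}. The proofs are in the appendix.

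\subsection{The Worst-Case Effect of $k$ Removals}

\begin{theorem}\label{thm:main}
Let $v$ be a deterministic unit vector with $\|v_\xi\|=O(\sqrt\alpha)$. Then
\[
\frac{\Delta_k(v)}{\alpha^{1/2+1/j}\sqrt{\log(1/\alpha)}}\ \xrightarrow{\,p\,}\ \frac A{\sqrt\gamma}.
\]
In Model \ref{mod2}, the same limit holds for $\Delta_k(v)/\|\Sigma^{-1/2}v\|$, for every deterministic $v$.
\end{theorem}

For LAD and for Huber regression with threshold $\tau$, both unpenalized and scaled so that $L=1$, formula \eqref{eq:const} gives
\[
A_{\rm LAD}=\bigg(\frac{3\sqrt{2\pi}\,\kappa_*^2}{f_R(\kappa_*)+f_R(-\kappa_*)}\bigg)^{1/3},\qquad
A_{\rm Huber}=\kappa_*\sqrt{\frac2\gamma\Big(1+\frac{\kappa_*}\tau\Big)} .
\]

\begin{remark}
If the noise density is at most $B$, then \eqref{eq:fp} gives $\gamma\le2\kappa_*B$ for Huber regression. Hence $A_{\rm Huber}$ grows at least like $\tau^{-1/2}$ as $\tau\to0$, so a very small threshold harms robustness in high dimensions. This does not conflict with the cash transfer experiments of \cite{AFN}, where $p=18$ and $n$ is in the thousands.
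\end{remark}

Audits usually report the number of removals needed to reverse a conclusion.

\begin{corollary}\label{cor:flip}
Fix $a>0$, let $\|v_\xi\|=O(n^{-1/2})$, and let $k^*$ be the least $k$ with $\Delta_k(v)\ge a/\sqrt p$. Then
\[
k^*=(1+o_\P(1))\times
\begin{cases}
(a/A)\sqrt{2n/\log n}&\text{in the regular case,}\\
(a/A)^{6/5}\,n^{2/5}\,(\tfrac35\log n)^{-3/5}&\text{in the polyhedral case.}
\end{cases}
\]
\end{corollary}

When $d=0$, the value $a=\sigma_*$ corresponds to one asymptotic standard error. The corollary also applies to $v=\pm x_0/\|x_0\|$ for an independent test point $x_0$. Since $x_0^\top\hb$ converges in law to $\xi^\top\theta_*+\sigma_*G$, these are the orders of the number of removals that flip a typical prediction.

\subsection{The Geometry of Leave-$k$-Out Fits}

\begin{theorem}\label{thm:geom}
There is a sequence $\delta_n\to0$ such that the following holds with probability tending to one. All fits with $|T|\le k$ exist, and there are scores $u_i\in\partial\rho(y_i-x_i^\top\hb)$ such that, for all $|T|,|T'|\le k$,
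\[
\bigg|\,\|\hb_{-T}-\hb_{-T'}\|-\Big(\frac{\kappa_*^2}{\Lambda n}\sum_{i\in T\triangle T'}u_i^2\Big)^{1/j}\bigg|
+\|\widehat\theta_{-T}-\widehat\theta_{-T'}\|\le\delta_n\alpha^{1/j}.
\]
Moreover, $\widehat\theta\to\theta_*$, $\|\widehat b\|\to\sigma_*$, and the empirical law of the $u_i$ converges to the law of $U$, all in probability.
\end{theorem}

Here is the intuition for the exponents. In the regular case, a displacement of length $s$ costs about $ns^2$. Balancing this against a gain of order $k$ gives $s\asymp\alpha^{1/2}$. A polyhedral fit instead places about $p$ residuals exactly at kinks, and the quadratic cost vanishes. What remains comes from about $ns$ residuals that enter or leave a kink, each costing about $s^2$. This gives $s\asymp\alpha^{1/3}$. In both cases, the best of $\binom nk$ such displacements has a component of order $s\sqrt{k\log(n/k)/p}$ along $v$.

\subsection{Implications for Additive Approximations}

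Many auditing methods add the effects of individual samples \cite{BGM,Huang}. Linear datamodels \cite{Il} go further and fit the best additive function of the removed set.

To measure their accuracy, include each index in $T$ independently with probability $\alpha$. Let $h(T)=\hb_{-T}-\hb$ if $|T|\le2k$, and $h(T)=0$ otherwise. Conditionally on the data, put
\[
\mathcal R^2=1-\frac{\min_{c_0,\dots,c_n\in\R^p}\E_T\|h(T)-c_0-\sum_{i\in T}c_i\|^2}{\E_T\|h(T)-\E_Th(T)\|^2}.
\]

\begin{corollary}\label{cor:add}
(i) If $k\to\infty$, then $\mathcal R^2\xrightarrow{p}1$ in the regular case and $\mathcal R^2\xrightarrow{p}2/3$ in the polyhedral case.

(ii) In the polyhedral case, if $\|v_\xi\|=O(n^{-1/2})$, then
\[
\max_{|T|=k}\sum_{i\in T}v^\top(\hb-\hb_{-\{i\}})\ \ge\ (1-o_\P(1))\,k^{1/6}\Delta_k(v).
\]
\end{corollary}

The limit $2/3$ does not depend on the particular loss, the noise or $\gamma$. Part (ii) concerns exact leave-one-out refits, so a better approximation of individual effects cannot remove the error.

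\appendix

\section{Proof of Theorem \ref{thm:geom}}

Constants $C,c>0$ may depend on $\rho,\lambda,\gamma$ and the law of $(\xi,y)$. Let $K=k\log(en/k)\ge\log(en)$. The matrices $\Xi$ and $Z$ have rows $\xi_i^\top$ and $z_i^\top$. On $\R^n$ we write $\ip ab=a^\top b/n$ and $|a|_n^2=\ip aa$. For a matrix $V$ we write $\ip Vb=V^\top b/n$.

\subsection{Auxiliary Lemmas}

\paragraph{The graph of $\partial\rho$.}
This graph is a monotone curve. Its \emph{corners} are the points $(t,\rho'(t\pm))$ with $t$ in the finite exceptional set of $\rho$. Elsewhere it has a continuous slope $\ell\in[0,\infty]$, equal to $\infty$ on the vertical segments above kinks. At such a point $(r,u)$,
\[
\Psi_\kappa'(r+\kappa u)=\frac{\kappa\ell}{1+\kappa\ell}.
\]
Let $D_\kappa$ be this quantity at the random point $(R-\kappa_*U,U)$, so that $D_{\kappa_*}=D$. With $\mathsf V=(\xi,\,G+\kappa_*U/\sigma_*)$, we have
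\begin{equation}\label{eq:nondeg}
\E[D\,\mathsf V\mathsf V^\top]\succ0,\qquad\E[(1-D)U^2]>0 .
\end{equation}
The second inequality holds because $\rho$ is $C^2$ with $\rho'\ne0$ on some interval. For the first, suppose $\mathsf V^\top\nu=0$ almost surely on $\{D>0\}$. Given $(\xi,y)$, the variable $R$ has a positive density. So if the last coordinate of $\nu$ is zero, then $\nu=0$. Otherwise, $R-\Psi_{\kappa_*}(R)=y-\xi^\top\theta$ on $\{D>0\}$ for some $\theta$. Then $t-\Psi_{\kappa_*}(t)$ is constant on the nonempty open set of non-corner points with $\Psi'_{\kappa_*}>0$. This constant is a kink and equals $y-\xi^\top\theta$ almost surely, contrary to Assumption \ref{ass}.

\paragraph{Auxiliary problems.}
An auxiliary problem is specified by a matrix $V$ with $n$ rows, a subspace $E\subseteq\R^n$, a vector $g\in E$, a number $\gamma_0>0$ and a set $T$. Its variables are $\pi=(\vartheta,s)$ with $s\ge0$, and $e\in E$ with $|e|_n^2=\gamma_0$. Its residual and objective are
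\[
r=y-V\vartheta-s(g+e),\qquad J(\pi,e)=\frac1n\sum_{i\notin T}\rho(r_i)+\frac\lambda2\|\pi\|^2 .
\]
A \emph{score vector} for $(r,T)$ is a vector $u$ with $u_i\in\partial\rho(r_i)$ off $T$ and $u_i=0$ on $T$. The triple $(\pi,e,u)$ is \emph{aligned} if the projection $\Pi_Eu$ equals $ae$ for some $a\ge0$. It is \emph{stationary} if, in addition, its defect
\[
\mathsf d=(\ip Vu,\ip{g+e}u)-\lambda\pi
\]
vanishes. For an aligned triple and any feasible $(\tilde\pi,\tilde e)$, expanding $\ip u{\tilde r-r}$ gives
\begin{equation}\label{eq:comp}
J(\tilde\pi,\tilde e)-J(\pi,e)=\frac1n\sum_{i\notin T}B_i+\frac{a\tilde s}2|\tilde e-e|_n^2+\frac\lambda2\|\tilde\pi-\pi\|^2-\mathsf d^\top(\tilde\pi-\pi),
\end{equation}
where $B_i=\rho(\tilde r_i)-\rho(r_i)-u_i(\tilde r_i-r_i)\ge0$. In particular, stationary triples minimize $J$.

Given $g,\tilde g\in\R^n$, we use two such problems. Problem $\mathcal P_1(T)$ has data $(\Xi,\R^n,g,m/n,T)$. Given a stationary triple $((\theta,\sigma),e,u)$ for it, problem $\mathcal P_2(T')$ has data
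\[
V=[\Xi,\ g+e],\qquad E=e^\perp,\qquad g'=\Pi_E\tilde g,\qquad\gamma'=(m-1)/n,\qquad T' .
\]

\paragraph{Typical arrays.}
Let $P_n$ be the empirical law of the array $(y_i,\xi_i,g_i,\tilde g_i)_{i\le n}$. Let $P$ be the law of $(y,\xi,G,\tilde G)$, where $\tilde G$ is another independent standard Gaussian. Put $N_i=\max(1,\|\xi_i\|_\infty,|g_i|,|\tilde g_i|)$. The array is \emph{typical} if:
\begin{enumerate}[label=(T\arabic*)]
\item $|P_n(f\ind_Q)-P(f\ind_Q)|\le\alpha^{2/5}$ for every monomial $f$ of degree at most two in $(\xi,g,\tilde g)$, and every intersection $Q$ of at most $d+4$ open or closed half-spaces;
\item $\sum_{i\in I}N_i^2\le C_0K$ whenever $|I|\le4k$.
\end{enumerate}
By integration, (T1) also holds up to a constant when $\ind_Q$ is replaced by a bounded function, of bounded variation, of one linear form. Along typical arrays, $P_n\to P$ weakly and $N^2$ is uniformly integrable. Hence
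\begin{equation}\label{eq:lln}
P_nf_n\to Pf
\end{equation}
whenever $|f_n|\le CN^2$ and $f_n(w_n)\to f(w)$ for $P$-almost every $w$ and all $w_n\to w$.

\begin{lemma}\label{lem:typ}
For a suitable $C_0$ and large $n$, there is a compact set $\mathcal G_n$ of typical arrays with $P^{\otimes n}(\mathcal G_n)\ge1-e^{-20K}$.
\end{lemma}

In the next lemma, $O(\omega)$ is a matrix whose columns form an orthonormal basis of $\omega^\perp$. It is chosen continuously off one point of the sphere.

\begin{lemma}\label{lem:kr}
Let $F:\R^n\to\R$ be smooth and convex with $\nabla F(0)\ne0$. Let $\mu>0$, $m\ge2$, and let $Z\in\R^{n\times m}$ be standard Gaussian. Let $b$ minimize $F(Zb)+\mu\|b\|^2/2$, and set
\[
u=-\nabla F(Zb),\qquad\omega=b/\|b\|,\qquad w=Z\omega,\qquad W=ZO(\omega).
\]
Almost surely $b,u\neq0$, and $\|b\|$ and $u$ are functions of $w$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item The density of $g=w-\sqrt m\,u/\|u\|$ is at most $C\sqrt m$ times the standard Gaussian density, where $C$ is absolute.
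\item Given $w$, the law of $W$ has a density of $L^2$ norm at most $m$ with respect to the law of $m-1$ independent standard Gaussian vectors in $u^\perp$.
\end{enumerate}
\end{lemma}

The last two lemmas are deterministic. They concern arbitrary sequences of typical arrays and of sets with $|T|,|T'|\le2k$, so their conclusions are uniform in these choices. Write $\pi_*=(\theta_*,\sigma_*)$.

\begin{lemma}\label{lem:one}
In $\mathcal P_1(T)$, if $J(\pi,e)\le\min_{\tilde e}J(\pi_*,\tilde e)+1/n$, then $\pi=(\theta,\sigma)\to\pi_*$. If $(\pi,e,u)$ is stationary, then also $\sigma e=\kappa u$ with $\kappa\to\kappa_*$.
\end{lemma}

For a residual $r$ and a score vector $u$, put $\bar u=\Psi_{\kappa_*}(r+\kappa_*u)/\kappa_*$. This agrees with $u$ on the retained samples, and $|\bar u_i|\le L$.

\begin{lemma}\label{lem:two}
Let $((\theta,\sigma),e,u)$ be stationary for $\mathcal P_1(T)$, and let $((\vartheta',s'),e',u')$ be stationary for $\mathcal P_2(T')$. Suppose $\mathcal E=n^{-1}\sum_{i\in T\triangle T'}\bar u_i^2$ satisfies $\liminf\mathcal E/\alpha>0$. Then
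\[
s'=(1+o(1))\Big(\frac{\kappa_*^2\mathcal E}\Lambda\Big)^{1/j},\qquad
\|\vartheta'-(\theta,\sigma)\|=o(s'),\qquad
\max_{|I|\le4k}\sum_{i\in I}|\bar u'_i-\bar u_i|=o(k).
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:geom}}

\emph{Step 1: representing two smoothed fits.}
Convolve $\rho$ with a smooth symmetric density on $[-\eta^2,\eta^2]$ and add $\eta t^2$. Call the result $\rho_\eta$, and note that $\rho_\eta\ge\rho$. Put $\lambda_\eta=\lambda+\eta^2$ and $\mu=n\lambda_\eta$. In this step all fits and auxiliary problems use $(\rho_\eta,\lambda_\eta)$.

Fix $|T|,|T'|\le2k$ and condition on $(\Xi,y)$. Apply Lemma \ref{lem:kr} to the smooth convex function
\[
F(h)=\min_\theta\Big\{\sum_{i\notin T}\rho_\eta(y_i-\xi_i^\top\theta-h_i)+\frac\mu2\|\theta\|^2\Big\}.
\]
Then $u$ is the score vector of the first fit $(\theta,b)$. With $e=\sqrt m\,u/\|u\|$ we have $w=g+e$. The first-order conditions say that $((\theta,\|b\|),e,u)$ is stationary for $\mathcal P_1(T)$.

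Write the second fit as $(\theta',t\omega+O(\omega)b')$, and let $\vartheta'=(\theta',t)$ and $s'=\|b'\|$. Its fitted values are $V\vartheta'+Wb'$, and the squared distance between the fits is
\begin{equation}\label{eq:dist}
\|\vartheta'-(\theta,\|b\|)\|^2+s'^2 .
\end{equation}
Given $w$, the vector $b'$ minimizes $F_2(Wb')+\mu\|b'\|^2/2$. Here $F_2$ is defined on $E$ in the same way as $F$, with $(V,T')$ in place of $(\Xi,T)$. Let $u'$ be the second score vector, and set
\[
e'=\sqrt{m-1}\,\frac{\Pi_Eu'}{\|\Pi_Eu'\|},\qquad g'=\frac{Wb'}{s'}-e'.
\]
Let $\tilde g$ be $g'$ plus an independent standard Gaussian in $E^\perp$. Then $((\vartheta',s'),e',u')$ is stationary for $\mathcal P_2(T')$.

If $\nabla F_2(0)=0$, then $s'=0$ and $\Pi_Eu'=0$. Stationarity then holds with any $e'$ and a fresh Gaussian $g'$. If $\nabla F(0)=0$, we likewise take fresh $g,\tilde g$ and claim stationarity only for $\mathcal P_1$. Step 2 excludes this case, in which $b=0$.

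Let $\mathcal B$ be the set of $(g,\tilde g)$ for which the array is outside $\mathcal G_n$. Let $\mathcal B_g$ be its sections, and let $\Gamma$ denote standard Gaussian measure. Use Lemma \ref{lem:kr}(ii), the Cauchy--Schwarz inequality, and Lemma \ref{lem:kr}(i) for $F_2$. They give
\[
\P(\tilde g\in\mathcal B_g\mid w)\le m\big(C\sqrt m\,\Gamma(\mathcal B_g)\big)^{1/2}.
\]
Now average, using Jensen's inequality, Lemma \ref{lem:kr}(i) for $F$, and Lemma \ref{lem:typ}. The array is outside $\mathcal G_n$ with probability at most $Cm^{3/2}e^{-10K}$. There are at most $e^{4K}$ pairs $(T,T')$. So all their arrays lie in $\mathcal G_n$ with probability $1-o(1)$, uniformly in $\eta$.

\emph{Step 2: removing the smoothing.}
By the reverse Fatou lemma, with probability $1-o(1)$ this event occurs for infinitely many $\eta\in\{1,\frac12,\frac13,\dots\}$. Fix such an outcome and a large $n$. Let $J_\eta\ge J$ be the smoothed objective of $\mathcal P_1(T)$. Since $\mathcal G_n$ is compact, for small $\eta$ its stationary triple satisfies
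\[
J(\pi,e)\le J_\eta(\pi,e)\le\min_{\tilde e}J_\eta(\pi_*,\tilde e)\le\min_{\tilde e}J(\pi_*,\tilde e)+1/n .
\]
By Lemma \ref{lem:one}, all smoothed fits are bounded and have $b\ne0$. Pass to a subsequence of $\eta$ along which all fits, triples and arrays converge. The limiting triples are stationary for $(\rho,\lambda)$, the arrays remain in $\mathcal G_n$, and \eqref{eq:dist} persists. Each $T$ has a single limiting score vector, common to all pairs.

On bounded sets, the smoothed objective is the objective in \eqref{eq:fit}, plus $\eta$ times the residual sum of squares, plus $O(\eta^2)$. So each limiting fit is a minimizer with the least residual sum of squares. It is unique if $\lambda>0$. If $\lambda=0$, then $\gamma=\E D<1$, and by (T1) and (T2) the retained rows of $\Xi$ have rank $d$. The retained design then has full column rank almost surely, which again gives uniqueness. Thus the limits are the fits $\hb_{-T}$, and Lemmas \ref{lem:one} and \ref{lem:two} apply to them.

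Write $\bar u^T$ for the vector $\bar u$ of the fit without $T$. By Lemma \ref{lem:one} and \eqref{eq:lln}, its empirical law tends to that of $U$. This proves the last assertion of the theorem, with $u=\bar u^\emptyset$.

\emph{Step 3: pairs with small $\mathcal E$.}
Let $|T|,|T'|\le k$ and fix a small $\epsilon>0$. The support of $U$ is the interval $[\rho'(-\infty),\rho'(\infty)]$, which contains $0$. So there is a set $T_0$ of $k$ indices outside $T\cup T'$ with $\epsilon\le|\bar u_i^T|\le2\epsilon$. Put $T''=T\cup T_0$.

Lemma \ref{lem:two} applies to $(T,T'')$, and shows that these fits are $O((\epsilon^2\alpha)^{1/j})$ apart. Its third conclusion gives
\[
\mathcal E(T'',T')=\mathcal E(T,T')+\mathcal E(T,T'')+o(\alpha),
\]
so it also applies to $(T'',T')$. Combine the two applications and let $\epsilon\to0$. Uniformly in $T,T'$, we get
\[
\|\hb_{-T}-\hb_{-T'}\|=(\kappa_*^2\mathcal E(T,T')/\Lambda)^{1/j}+o(\alpha^{1/j}),\qquad
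\|\widehat\theta_{-T}-\widehat\theta_{-T'}\|=o(\alpha^{1/j}),
\]
and $\sum_{i\in I}|\bar u_i^T-\bar u_i^{T'}|=o(k)$ for $|I|\le4k$. The last bound with $T'=\emptyset$ lets us replace $\bar u^T$ by $u$ in $\mathcal E$. \qed

\subsection{Proofs of Lemmas \ref{lem:typ}--\ref{lem:two}}

\begin{proof}[Proof of Lemma \ref{lem:typ}]
The $N_i^2$ are sub-exponential. A Chernoff bound and a union bound over at most $e^{4K}$ sets give (T2), except with probability $e^{-22K}$.

Let $M=\log(1/\alpha)$. The functions $f\ind_Q\ind\{N\le M\}$ are bounded by $M^2$, and the sets $Q$ have bounded VC dimension. By symmetrization and contraction, their expected uniform deviation is $O(M^2/\sqrt n)$ \cite[Chapter 8]{Ve}. By the bounded differences inequality, the deviation is $O(M^2\sqrt{K/n})$, except with probability $e^{-22K}$.

Under (T2), fewer than $k$ indices have $N_i>M$, and they contribute at most $C_0K/n$. Also $P(N^2\ind\{N>M\})\le Ce^{-cM^2}$. All three errors are $o(\alpha^{2/5})$. Inner regularity gives the compact set.
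\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:kr}]
We have $Z^\top u=\mu b$, and $b=0$ only on the null event $Z^\top\nabla F(0)=0$. For $w\in\R^n$, let $\sigma(w)$ minimize $F(\sigma w)+\mu\sigma^2/2$ over $\R$, and put $u(w)=-\nabla F(\sigma(w)w)$. These functions are smooth and satisfy $w^\top u=\mu\sigma$. Almost surely $w$ lies in the open set $\Omega=\{\sigma>0\}$, with $\|b\|=\sigma(w)$ and $u=u(w)$.

Let $H=\nabla^2F(\sigma w)$, let $\Pi$ project onto $u^\perp$, and put
\[
\tilde H=H-\frac{Hww^\top H}{\mu+w^\top Hw}\succeq0,\qquad M=\Pi\tilde H\Pi .
\]
Let $\varphi$ be the standard Gaussian density, and let $W_0\in\R^{n\times(m-1)}$ be standard Gaussian. We claim that
\begin{equation}\label{eq:kr}
\E f(w,W)=|\mathbb S^{m-1}|\int_\Omega\varphi(w)\Big(\frac{\sigma}{\sqrt{2\pi}\|u\|}\Big)^{m-1}
\E\big[f(w,\Pi W_0)\det(W_0^\top MW_0+\mu I)\big]dw
\end{equation}
for continuous $f$ with compact support in $\Omega\times\R^{n\times(m-1)}$.

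To see this, let $\mathcal L$ be the objective, and let $\phi_\eta$ be a radial approximate identity supported in the $\eta$-ball. Since $\nabla\mathcal L$ is a diffeomorphism, the integral
\[
\int_{\mathbb S^{m-1}}\int_0^\infty f(Z\omega,ZO(\omega))\,\phi_\eta(\nabla\mathcal L(t\omega))\det\nabla^2\mathcal L(t\omega)\,t^{m-1}\,dt\,d\omega
\]
is bounded by $\sup|f|$ and converges almost surely to $f(w,W)$.

Take expectations. For each fixed $\omega$, the pair $(w,W_0)=(Z\omega,ZO(\omega))$ is standard Gaussian. In the basis $(\omega,O(\omega))$, the gradient is $(\mu t-w^\top u_t,-W_0^\top u_t)$, where $u_t=-\nabla F(tw)$. Its first coordinate is increasing in $t$ and vanishes at $\sigma(w)$, with derivative $\mu+w^\top Hw$. The remaining block is $\mathcal N(0,\|u_t\|^2I)$, independently of the projection of $W_0$ onto $u_t^\perp$. At $t=\sigma(w)$, the Hessian determinant is
\[
(\mu+w^\top Hw)\det(W_0^\top\tilde HW_0+\mu I).
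\]
Use the gradient as the integration variable and let $\eta\to0$. The factor $\mu+w^\top Hw$ cancels. All other factors are continuous on the compact support of $f$, so \eqref{eq:kr} follows.

For (ii), diagonalize $M$ and apply the Cauchy--Binet formula. This writes $\det(W_0^\top MW_0+\mu I)$ as a nonnegative combination of squared Gaussian minors of orders $l\le m-1$. Each is distributed as a product of independent $\chi_1^2,\dots,\chi_l^2$ variables. The ratio of its $L^2$ norm to its mean is therefore $\sqrt{(l+1)(l+2)/2}\le m$. Minkowski's inequality and \eqref{eq:kr} prove (ii).

For (i), set $\kappa=\sqrt m\,\sigma/\|u\|$, and let $\mathsf e_l(M)$ be the elementary symmetric polynomials of the eigenvalues of $M$. The same expansion gives
\begin{equation}\label{eq:det}
\E\det(W_0^\top MW_0+\mu I)=(m-1)!\sum_{l<m}\frac{\mu^{m-1-l}\,\mathsf e_l(M)}{(m-1-l)!}
\le\frac{(m-1)!}{\kappa^{m-1}}\,e^{\mu\kappa}\det(I+\kappa M).
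\end{equation}
Let $\Phi(w)=w-\sqrt m\,u/\|u\|$. Differentiating $w^\top u=\mu\sigma$ gives $\nabla\sigma=(u-\sigma Hw)/(\mu+w^\top Hw)$. Hence
\[
\nabla\Phi=I+\frac{\sqrt m}{\|u\|}\,\Pi\Big(\sigma\tilde H+\frac{Hwu^\top}{\mu+w^\top Hw}\Big).
\]
Since $\det(I+\Pi B)=\det(I+\Pi B\Pi)$ and $\Pi u=0$, we get $\det\nabla\Phi=\det(I+\kappa M)$. Also $\|\Phi(w)\|^2=\|w\|^2+m-2\mu\kappa$. By \eqref{eq:kr} and \eqref{eq:det}, the density of $w$ is at most $C_m\varphi(\Phi(w))\det\nabla\Phi(w)$, where Stirling's formula gives
\[
C_m=|\mathbb S^{m-1}|\,(m-1)!\,e^{m/2}(2\pi m)^{-(m-1)/2}\sim2\sqrt{\pi m}.
\]

It remains to check that $\Phi$ is injective on $\Omega$. Suppose $\Phi(w)=\Phi(\tilde w)=g$, and put $e=w-g$ and $\tilde e=\tilde w-g$. Monotonicity of $\nabla F$ gives
\[
0\ge(u-\tilde u)^\top(\sigma w-\tilde\sigma\tilde w)=\mu(\sigma-\tilde\sigma)^2+\sigma\tilde u^\top(\tilde e-e)+\tilde\sigma u^\top(e-\tilde e).
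\]
The last two terms are positive unless $e=\tilde e$. Thus $w=\tilde w$, and a change of variables proves (i).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:one}]
Let $t^*=y-\Xi\theta_*-\sigma_*g$. The function $\kappa\mapsto\E\Psi_\kappa(R)^2$ is continuous and strictly increasing. Indeed, $|\Psi_\kappa(t)|$ is nondecreasing in $\kappa$, strictly so where the slope is finite and the score is nonzero. By \eqref{eq:lln}, there are $\kappa_n\to\kappa_*$ for which $e^*=\Psi_{\kappa_n}(t^*)\ind_{T^c}/\sigma_*$ has $|e^*|_n^2=m/n$.

With $u^*=\sigma_*e^*/\kappa_n$, the triple $(\pi_*,e^*,u^*)$ is aligned; call its residual $r^*$. Its defect tends to zero, by \eqref{eq:fp} and Stein's identity $\E[G\Psi_{\kappa_*}(R)]=-\sigma_*\E D$. With $\delta=\|\pi-\pi_*\|$, identity \eqref{eq:comp} gives
\begin{equation}\label{eq:first}
\frac1n\sum_{i\notin T}B_i+c\,\sigma|e-e^*|_n^2\le o(1)(1+\delta).
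\end{equation}

Suppose that $\delta$ is bounded below along a subsequence, on which $(\pi-\pi_*)/\delta\to\nu$. Then $\sigma=O(\delta)$, so \eqref{eq:first} gives $\sigma|e-e^*|_n=o(\delta)$. Therefore
\[
\big|(r^*-r)/\delta-[\Xi,\ g+e^*]\nu\big|_n\to0 .
\]
By \eqref{eq:nondeg}, there is a compact arc of positive slope, without corners, such that a positive fraction of the indices have $(r_i^*,u_i^*)$ on the arc and $|r_i-r_i^*|\ge c\delta$. By convexity, these indices have $B_i\ge c'\delta$. This contradicts \eqref{eq:first}. Hence $\delta\to0$, and then $|e-e^*|_n\to0$ and $|r-r^*|_n\to0$.

Finally, let the triple be stationary, with $u=ae$. Take a compact interval inside an open set on which $\rho$ is $C^2$ and $\rho'\ne0$. A positive fraction of the $r_i^*$ lie in it. For some such $i\notin T$, both $r_i-r_i^*$ and $e_i-e_i^*$ are $o(1)$. Thus $a=u_i/e_i=u_i^*/e_i^*+o(1)\to\sigma_*/\kappa_*$.
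\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:two}]
We construct a stationary triple for $\mathcal P_2(T')$ with the stated properties, and then show that there is no other.

By Lemma \ref{lem:one}, $E=u^\perp$, and
\[
t:=r+\kappa u=y-\Xi\theta-\sigma g,\qquad\kappa u_i=\Psi_\kappa(t_i)\quad(i\notin T),
\]
with $(\theta,\sigma,\kappa)\to(\theta_*,\sigma_*,\kappa_*)$. By (T1) and (T2), $\ip{\tilde g}u=O(\alpha^{2/5})$. Hence $\|g'-\tilde g\|_\infty=O(\alpha^{2/5})$. Let $s_0=(\kappa_*^2\mathcal E/\Lambda)^{1/j}\asymp\alpha^{1/j}$.

\emph{Step 1: reduction to $d+4$ equations.}
Take parameters $s\in[s_0/2,2s_0]$, $\kappa'\in[\kappa_*/2,2\kappa_*]$, and $\nu=(\nu_1,\nu_2)\in\R^{d+1}\times\R$ with $\|\nu\|\le1$. All estimates below are uniform in them. Put
\[
\zeta=V\nu_1+\nu_2u-g',\qquad\text{so that }|\zeta_i|\le CN_i .
\]
Let $(r^\circ,u^\circ)$ be the unique pair such that $u^\circ$ is a score vector for $(r^\circ,T')$ and
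\[
r^\circ+\kappa'u^\circ=r+\kappa'u+s\zeta .
\]
Define
\[
q=\kappa'(u^\circ-u)/s,\qquad e^\circ=q-\nu_2u,\qquad\vartheta^\circ=(\theta,\sigma)-s\nu_1 .
\]
Then $r^\circ=r+s(\zeta-q)=y-V\vartheta^\circ-s(g'+e^\circ)$. Consider the continuous functions
\begin{align*}
F_1&=\ip Vq+\lambda\kappa'\nu_1,&F_2&=-\ip u{e^\circ},\\
F_3&=\lambda\kappa'-\gamma'-\ip{g'}q,&F_4&=\ip{\zeta-q}q+\lambda\kappa'(1+\|\nu_1\|^2).
\end{align*}
Since $\zeta-q=V\nu_1-g'-e^\circ$, they satisfy
\[
F_4-\nu_1^\top F_1-\nu_2F_2=\lambda\kappa'-\ip{g'+e^\circ}{e^\circ}.
\]
Suppose all four vanish. Then $F_2=0$ gives $e^\circ\in E$ and $\Pi_Eu^\circ=(s/\kappa')e^\circ$. The last display gives $\ip{g'+e^\circ}{e^\circ}=\lambda\kappa'$, so the last coordinate of the defect is zero. Together with $F_3=0$, it also gives $|e^\circ|_n^2=\gamma'$. The rest of the defect is $sF_1/\kappa'=0$. So $((\vartheta^\circ,s),e^\circ,u^\circ)$ is stationary.

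\emph{Step 2: the removed samples.}
We always have $|q_i|\le C/s$. By (T2),
\[
\frac1n\sum_{i\in T\cup T'}(N_i|q_i|+N_i^2)=O\big(\alpha\log(1/\alpha)/s\big)=o(s^{j-2}).
\]
The difference $u_i^\circ-u_i$ equals $0$ on $T\cap T'$ and $-\bar u_i$ on $T'\setminus T$. On $T\setminus T'$ it equals $\Psi_{\kappa'}(r_i+s\zeta_i)/\kappa'=\bar u_i+O(sN_i+|\kappa'-\kappa_*|)$. Thus the indices in $T\cup T'$ contribute $o(s^{j-2})$ to $F_1,F_2,F_3$. Their contribution to $F_4/s^{j-2}$ is
\begin{equation}\label{eq:force}
-\Lambda(s_0/s)^j+O(|\kappa'-\kappa_*|)+o(1).
\end{equation}

\emph{Step 3: the first two equations.}
For the other indices,
\[
q_i=\Psi_{\kappa'}(r_i+\kappa'u_i+s\zeta_i)-\Psi_{\kappa'}(r_i+\kappa'u_i)\quad\text{divided by }s,
\]
so $|q_i|\le|\zeta_i|$. As $s\to0$, we may apply \eqref{eq:lln} along any convergent sequence of parameters. The limit of $\zeta$ is $\mathsf V^\top\nu_1+\nu_2U-\tilde G$, and the limit of $q$ is $D_{\kappa'}$ times this variable. The cross terms cancel, leaving
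\[
\nu_1^\top F_1+\nu_2F_2=\E[D_{\kappa'}(\mathsf V^\top\nu_1)^2]+\nu_2^2\,\E[(1-D_{\kappa'})U^2]+\lambda\kappa'\|\nu_1\|^2+o(1)\|\nu\| .
\]
By \eqref{eq:nondeg}, this is at least $c\|\nu\|^2-o(1)\|\nu\|$. So it is positive on the sphere $\|\nu\|=\epsilon_n$, for some $\epsilon_n\to0$. From now on we take $\|\nu\|\le\epsilon_n$.

\emph{Step 4: the last two equations.}
We claim that
\begin{equation}\label{eq:F34}
\frac{F_3}{s^{j-2}}=\psi(\kappa')+o(1),\qquad
\frac{F_4}{s^{j-2}}=\Lambda\big(1-(s_0/s)^j\big)+O(|\kappa'-\kappa_*|)+o(1),
\end{equation}
where $\psi$ is strictly increasing and $\psi(\kappa_*)=0$.

In the regular case, the limits in Step 3 give $\psi(\kappa')=\E D_{\kappa'}+\lambda\kappa'-\gamma$. This is strictly increasing because $\lambda>0$ or $\rho''\not\equiv0$. Apart from \eqref{eq:force}, $F_4$ equals $\E[D_{\kappa'}(1-D_{\kappa'})]+\lambda\kappa'+o(1)$. This proves \eqref{eq:F34}.

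In the polyhedral case these limits vanish, so we need the next order. Note that $\alpha^{2/5}=o(s)$. Let $D_i=\Psi_\kappa'(t_i)\in\{0,1\}$, taking $D_i=0$ at breakpoints. Let $\bar D=\E\Psi'_\kappa(y-\xi^\top\theta-\sigma G)$. Stationarity in $\mathcal P_1$ gives $\ip g{\kappa u}=-\sigma m/n$. By (T1), (T2) and Stein's identity, the left side is $-\sigma\bar D+o(s)$. Hence $\bar D=\gamma'+o(s)$. Applying (T1) again, and using that $\tilde G$ is independent of the other variables,
\[
-\frac1n\sum_iD_ig_i'\zeta_i=\bar D+o(s)=\gamma'+o(s).
\]
So $F_3/s$, and the part of $F_4/s$ outside \eqref{eq:force}, are given up to $o(1)$ by
\begin{equation}\label{eq:local}
-\frac1{ns}\sum_{i\notin T\cup T'}g_i'(q_i-D_i\zeta_i)\qquad\text{and}\qquad\frac1{ns}\sum_{i\notin T\cup T'}(\zeta_i-q_i)q_i .
\end{equation}
Each summand is at most $CN_i^2$ in size. It vanishes unless $|t_i-c|\le CsN_i$ for some breakpoint $c$ of $\Psi_\kappa$.

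We first discard the indices with $N_i>M$, for a large fixed $M$. Split them according to the signed coordinate $\mathsf n$ of $(\xi,g,\tilde g)$ that equals $N_i$. By (T1), each part contributes at most
\[
Cs^{-1}P\big(\mathsf n^2\,\ind\{|t-c|\le Cs\mathsf n,\ \mathsf n>M\}\big)+o(1).
\]
If $\mathsf n\ne\pm g$, integrating over $g$ bounds the first term by $CP(\mathsf n^3\ind\{\mathsf n>M\})$. If $\mathsf n=\pm g$, then $g$ is confined to an interval of length $O(s|g|)$, and the bound is $C\sup_{x\ge M}x^3e^{-x^2/2}$. Both tend to zero as $M\to\infty$.

Now fix a breakpoint $c$. By symmetry, assume that $\Psi_\kappa'$ jumps from $0$ to $1$ there. Put $\chi_i=(t_i-c)/s$. The density of $y-\xi^\top\theta-\sigma G$ converges uniformly to $f_R$. So (T1), applied to rectangles, gives
\begin{equation}\label{eq:vague}
\frac1{ns}\sum_{i\notin T\cup T'}\delta_{(\chi_i,\tilde g_i)}\to f_R(c_*)\,d\chi\otimes\mathcal N(0,1)\quad\text{vaguely},
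\end{equation}
where $c_*$ is the corresponding breakpoint of $\Psi_{\kappa_*}$. For bounded $N_i$ and $\chi_i$, we have $\zeta_i=-\tilde g_i+o(1)$ and
\[
q_i=(\chi_i'+\zeta_i)_+-(\chi_i')_+,\qquad
\chi'=\begin{cases}\chi,&\chi\le0,\\(\kappa'/\kappa)\chi,&\chi>0.\end{cases}
\]
For fixed $\zeta$, direct integration gives
\[
\int\zeta(q-\ind_{\chi>0}\zeta)\,d\chi=\frac{|\zeta|^3}2\Big(\ind_{\zeta>0}-\frac\kappa{\kappa'}\ind_{\zeta<0}\Big),\qquad
\int(\zeta-q)q\,d\chi=\frac{|\zeta|^3}6\Big(\ind_{\zeta>0}+\frac\kappa{\kappa'}\ind_{\zeta<0}\Big).
\]
The integrands are continuous off $\{\chi=0\}$, and $\Lambda=\frac16\E|G|^3\sum_{c_*}f_R(c_*)$. So, up to $o(1)$, the two sums in \eqref{eq:local} are
\[
\tfrac32\Lambda(1-\kappa_*/\kappa')\qquad\text{and}\qquad\tfrac12\Lambda(1+\kappa_*/\kappa').
\]
This proves \eqref{eq:F34}.

\emph{Step 5: existence.}
Fix a small $\epsilon>0$, and consider the product set
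\[
\|\nu\|\le\epsilon_n,\qquad|\kappa'-\kappa_*|\le\epsilon^2,\qquad|s/s_0-1|\le\epsilon .
\]
For large $n$, Steps 3 and 4 show that $(F_1,F_2)$, $F_3$ and $F_4$ point strictly outward on the boundaries of the respective factors. Apply Brouwer's theorem to the map that subtracts $(F_1,\dots,F_4)$ and projects back onto the product set. A fixed point must be interior, so it is a common zero.

The resulting triple has $|s/s_0-1|\le\epsilon$ and $\|\vartheta^\circ-(\theta,\sigma)\|\le\epsilon_ns$. Also $|\bar u_i^\circ-\bar u_i|\le C(sN_i+\epsilon^2)$, and $s\sum_{i\in I}N_i=o(k)$ for $|I|\le4k$ by (T2). Since $\epsilon$ is arbitrary, it remains to show that the given triple equals this one.

\emph{Step 6: uniqueness.}
Both triples minimize $J$. Apply \eqref{eq:comp} at the constructed triple. It gives $B_i=0$ for all $i\notin T'$, and $s'(e'-e^\circ)=0$. If $\lambda>0$, it also gives $(\vartheta',s')=(\vartheta^\circ,s)$. In general,
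\[
r^\circ-r'=Vc_1+c_2(\zeta-q),\qquad c_2=s-s',\quad c_1=\vartheta'-\vartheta^\circ-c_2\nu_1 .
\]
Since $B_i=0$, this vector vanishes at every $i\notin T'$ where the slope at $(r_i^\circ,u_i^\circ)$ is positive.

Suppose $\rho''\not\equiv0$. On those indices, the normalized Gram matrix of $(V,\zeta-q)$ is asymptotically at least the second moment matrix of $(\mathsf V,-(1-D_{\kappa'})\tilde G)\ind_{D>0}$. This matrix is block diagonal, and it is nonsingular by \eqref{eq:nondeg}. So $c_1=0$ and $c_2=0$.

In the polyhedral case, indices that stay inside one vertical segment have $\zeta_i=q_i$. By \eqref{eq:nondeg} they force $c_1=0$. By \eqref{eq:vague}, some index enters a vertical segment from a horizontal one. It has $\zeta_i\ne q_i$, so $c_2=0$.

In every case, therefore, $(\vartheta',s',e',r')=(\vartheta^\circ,s,e^\circ,r^\circ)$. Alignment now gives $u'-u^\circ=c_3u+c_4q$, and this vector vanishes wherever $\rho$ is differentiable at $r_i^\circ$. If $\rho''\not\equiv0$, the same Gram matrix argument, with $(U,-D_{\kappa'}\tilde G)\ind_{D<1}$, gives $c_3=c_4=0$.

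If $\rho$ is piecewise linear, an index that stays on a horizontal segment with $u_i\ne0$ gives $c_3=0$. When $\lambda=0$, an index that leaves a vertical segment exists by \eqref{eq:vague}, and it gives $c_4=0$. When $\lambda>0$, stationarity gives $0=\ip{g'+e^\circ}{u'-u^\circ}=c_4\lambda\kappa'$. Hence $u'=u^\circ$.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollaries \ref{cor:flip} and \ref{cor:add}}

We use three standard facts about finite centered Gaussian families \cite[Chapters 5 and 7]{Ve}. First, if $\E(X_a-X_b)^2\le\E(Y_a-Y_b)^2$ for all $a,b$, then $\E\max X\le\E\max Y$ (the Sudakov--Fernique inequality). Second, the variance of a maximum is at most a constant times the largest variance. Third, the expected maximum of $M$ independent standard Gaussians is $(1+o(1))\sqrt{2\log M}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $d_k=A\alpha^{1/j}$, and note that $K\sim k\log(1/\alpha)\to\infty$. We must show that $\Delta_k(v)=(1+o_\P(1))\,d_k\sqrt{K/p}$. By Theorem \ref{thm:geom}, the contribution of $v_\xi$ is $o_\P(d_k\sqrt\alpha)$, which is negligible.

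Rotating $Z$ rotates every $\widehat b_{-T}$ and leaves the residuals unchanged. In distribution, we may therefore replace $v_z$ by $\|v_z\|\,\mathsf g/\|\mathsf g\|$, where $\mathsf g\sim\mathcal N(0,I_m)$ is independent of the data. Condition on data that satisfy Theorem \ref{thm:geom}, and put
\[
X_T=\mathsf g^\top(\widehat b-\widehat b_{-T}).
\]
The standard deviation of $\max_TX_T$ is $O(d_k)$. Also $\|v_z\|\to1$ and $\|\mathsf g\|/\sqrt p\to1$ in probability. So it suffices to prove that $\E\max_TX_T\sim d_k\sqrt K$.

For the upper bound, $|u_i|\le L$ and $|T\triangle T'|\le2k$ give $\E(X_T-X_{T'})^2\le(1+o(1))d_k^2$. There are at most $e^K$ sets. Comparison with independent Gaussians of variance $(1+o(1))d_k^2/2$ gives $\E\max X_T\le(1+o(1))d_k\sqrt K$.

For the lower bound, fix $\epsilon>0$. The set $I=\{i:|u_i|\ge(1-\epsilon)L\}$ has at least $c_\epsilon n$ elements. Since $x^{2/j}\ge x$ on $[0,1]$, all $k$-subsets $T,T'$ of $I$ satisfy
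\[
\E(X_T-X_{T'})^2\ge(1-\epsilon)^2d_k^2\,\frac{|T\triangle T'|}{2k}-o(d_k^2).
\]
Absorb the error by adding an independent Gaussian of variance $o(d_k^2)$ to each $X_T$. This changes the expected maximum by $o(d_k\sqrt K)$. The increments now dominate those of
\[
Y_T=\frac{(1-\epsilon)d_k}{\sqrt{2k}}\sum_{i\in T}G_i,
\]
where the $G_i$ are independent standard Gaussians. Take $k$ disjoint blocks of size $\lfloor|I|/k\rfloor$ in $I$, and choose the largest $G_i$ in each. This gives $\E\max Y_T\ge(1-\epsilon-o(1))d_k\sqrt K$, and $\epsilon$ is arbitrary. Remark \ref{rem:red} gives the statement for Model \ref{mod2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:flip}]
The stated value $k_0$ satisfies $A\sqrt n\,(k_0/n)^{1/2+1/j}\sqrt{\log(n/k_0)}\to a$. Apply Theorem \ref{thm:main} at $k=\lfloor(1\pm\epsilon)k_0\rfloor$, and use the monotonicity of $\Delta_k(v)$ in $k$.
\end{proof}

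\begin{proof}[Proof of Corollary \ref{cor:add}]
(i) As in \cite{Sa}, we use harmonic analysis on the cube. Let $w_l$ be the fraction of the variance of $h$ at degree $l\ge1$ of its orthogonal expansion. Then $\mathcal R^2=w_1$.

Fix $t\in[0,1)$. Obtain $T'$ from $T$ by keeping each membership indicator with probability $t$ and resampling it otherwise. Then
\[
\E\|h(T)-h(T')\|^2=2\,\E\|h-\E h\|^2\Big(1-\sum_{l\ge1}w_lt^l\Big).
\]
Since $k\to\infty$, Chebyshev's inequality shows that $|T|,|T'|\le2k$ with probability tending to one, and that
\[
\frac1n\sum_{i\in T\triangle T'}u_i^2=\big(2(1-t)\E U^2+o_\P(1)\big)\alpha .
\]
Apply Theorem \ref{thm:geom} with $2k$, which also gives $\max\|h\|=O(\alpha^{1/j})$. By bounded convergence,
\[
\E\|h(T)-h(T')\|^2=(1+o(1))\big(2(1-t)\alpha\kappa_*^2\E U^2/\Lambda\big)^{2/j}.
\]
Dividing by the case $t=0$ gives $\sum_lw_lt^l\to1-(1-t)^{2/j}$. The sum lies between $w_1t$ and $w_1t+t^2$. Letting $t\to0$ gives $w_1\to2/j$.

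(ii) Use the notation from the proof of Theorem \ref{thm:main}, and apply Theorem \ref{thm:geom} with $k=1$. Distinct $i,i'\in I$ satisfy $\E(X_{\{i\}}-X_{\{i'\}})^2\ge(1-\epsilon-o(1))^2d_1^2$. So the expected maximum of $X_{\{i\}}$ over each of the $k$ blocks is at least $(1-\epsilon-o(1))d_1\sqrt{\log(n/k)}$.

The sum of these maxima has standard deviation $O(kd_1)$. The contribution of $v_\xi$ to the left side of (ii) is $o(kd_1/\sqrt n)$. That left side is therefore at least $(1-o_\P(1))\,kd_1\sqrt{\log(n/k)/p}$. Since $d_k=k^{1/3}d_1$, Theorem \ref{thm:main} completes the proof.
\end{proof}

\section{Proof of Lemma \ref{lem:exist}}

Following the approach of \cite{BKe}, we solve a convex problem in $L^2$. Over $\theta\in\R^d$, $\sigma\ge0$ and $H\in L^2(\xi,y,G)$ with $\|H\|_2\le\sqrt\gamma\sigma$, minimize
\[
\E[\rho(y-S)-\rho(y)]+\frac\lambda2(\|\theta\|^2+\sigma^2),\qquad S=\xi^\top\theta+\sigma G+H .
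\]
Two observations apply to any feasible point with $\sigma>0$. In case (b), $S$ is not a function of $(\xi,y)$ alone, since this would give $\E[GH]=-\sigma$ and $\|H\|_2\ge\sigma$. In case (c), $S$ is not almost surely nonnegative, since this would give $\|H\|_2^2\ge\sigma^2\E(-G-\xi^\top\theta/\sigma)_+^2>\gamma\sigma^2$.

We first show that the sublevel set at level $0$ is bounded. This is clear if $\lambda>0$. Otherwise, normalize an unbounded sequence in it and take a weak limit. The limit is a feasible recession direction with $(\theta,\sigma)\ne0$. By monotone convergence, its $S$ satisfies $\lim_{a\to\infty}\rho(-aS)/a=0$ almost surely. This means $S=0$ in case (b) and $S\ge0$ in case (c). The observations exclude $\sigma>0$, and the conditions on $\xi$ exclude $\sigma=0$. So the sublevel set is bounded, and a minimizer exists by weak lower semicontinuity.

The minimizer has $\sigma>0$. Otherwise $H=0$, and we put $U_0=\rho'(y-\xi^\top\theta)$. Moving $(\sigma,H)$ in the direction $(1,\sqrt\gamma U_0/\|U_0\|_2)$ then has derivative $-\sqrt\gamma\|U_0\|_2<0$.

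By Slater's condition, there are a multiplier $\chi\ge0$ and a variable $U\in\partial\rho(y-S)$ such that
\[
U\in\chi\,\partial\|H\|_2,\qquad\E[\xi U]=\lambda\theta,\qquad\E[GU]+\chi\sqrt\gamma=\lambda\sigma .
\]
If $\chi=0$, then $U=0$ and $\lambda=0$, so $y-S$ almost surely minimizes $\rho$. The two observations exclude this. Hence the constraint is active, and $H=\kappa U$ with $\kappa=\sqrt\gamma\sigma/\chi>0$. It follows that $H=\Psi_\kappa(y-\xi^\top\theta-\sigma G)$. With Stein's identity, the active constraint and the last display give \eqref{eq:fp}. The second part of Assumption \ref{ass} holds by hypothesis. \qed

\end{document}
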